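\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{\textbf{$(2,\calF)$-Avoiding Coloring under Bipartite Exclusions:\\ An Elementary Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calF$ be a family of connected bipartite graphs whose smallest member has $m\ge2$ edges, and let $\chi_{2,\calF}(G)$ be the least number of colors in a proper coloring of $G$ with no two-colored copy of a member of $\calF$. Let $F$ be a connected bipartite graph that becomes a forest after deleting at most $m-2$ vertices from one of its classes. Lu, Ying, and Song [arXiv:2609.39716] proved that $F$-free graphs $G$ of maximum degree $\Delta$ satisfy
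$\chi_{2,\calF}(G)=O((\frac{\Delta^m}{\log\Delta})^{\frac{1}{m-1}})$,
by a reduction to the forbidden-submatching theorem of Delcourt and Postle.

We give a short proof whose only probabilistic tools are the Lov\'asz Local Lemma and Hoeffding's inequality. The excluded graph enters through one second-moment count, and the logarithmic factor comes from a random procedure that tracks one number per vertex. The leading constant we obtain does not depend on $F$.
\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Preliminaries}

Graphs are finite and simple, logarithms are natural, and $[q]=\{1,\ldots,q\}$. A graph is \emph{$F$-free} if none of its subgraphs, induced or not, is isomorphic to $F$. We write $N(v)$ for the neighborhood of a vertex $v$, and $N(U)=\bigcap_{u\in U}N(u)$ for the \emph{common} neighborhood of a nonempty set $U$.

Given a family $\calF$ of connected bipartite graphs, call a proper coloring of $G$ \emph{$(2,\calF)$-avoiding} if every copy in $G$ of a member of $\calF$ receives at least three colors. The least possible number of colors is $\chi_{2,\calF}(G)$. For a connected bipartite graph $F$ with classes $X_F,Y_F$, let $k(F)$ be the least size of a set $I$, contained in one class, such that $F-I$ is a forest.

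We describe coloring constraints as forbidden partial colorings. Fix a finite set $V$ of vertices and a number $q$ of colors. A pair $x=(v,c)\in V\times[q]$ is an \emph{assignment at $v$}. A \emph{pattern} is a nonempty set $e$ of assignments at distinct vertices, and $V(e)$ is the set of these vertices. We identify a coloring of $V$ with its set of assignments. It \emph{avoids} a family of patterns if it contains no member of the family.

\begin{definition}
Let $\calC$ be a family of patterns with $q$ colors. The \emph{degree} of a pattern $S$ is
\[
d_{\calC}(S)=\sum_{e\in\calC,\ e\supsetneq S}q^{-|e\setminus S|},
\]
and $d_{\calC}(x)$ means $d_{\calC}(\{x\})$. The \emph{incidence graph} of $\calC$ is the bipartite graph joining each $e\in\calC$ to the vertices in $V(e)$. The family is \emph{uncrowded} if this graph has no cycle of length at most $8$.
\end{definition}

Thus $d_{\calC}(S)$ is the expected number of members of $\calC$ properly containing $S$ that occur in a uniformly random coloring extending $S$.

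\subsection{Background and Main Results}

Hind, Molloy, and Reed~\cite{HMR} studied the case $\calF=\{K_{1,m}\}$, known as frugal coloring. They showed that $O(\Delta^{\frac{m}{m-1}})$ colors suffice for graphs of maximum degree $\Delta$, and that this order is needed in general. Aravind and Subramanian~\cite{AS11,AS13} extended the upper bound to every family $\calF$ whose smallest member has $m$ edges.

By analogy with Johansson's theorem on triangle-free graphs~\cite{Joh}, one may hope to save a logarithmic factor by excluding a subgraph. Chuet~\cite{Chu} did this for frugal coloring with $m\ge3$ when an even cycle or $K_{m-1,t}$ is excluded, using a hypergraph coloring theorem of Li and Postle~\cite{LP}. He asked which other exclusions reduce the order. Lu, Ying, and Song then proved the following theorem.

\begin{theorem}[{\cite[Theorem~1.6]{LYS}}]\label{thm:main}
Let $m\ge2$, and let $F$ be a connected bipartite graph with at least one edge and $k(F)\le m-2$. There are constants $C$ and $\Delta_0$ with the following property. If $\calF$ is a nonempty family of connected bipartite graphs whose smallest member has $m$ edges, and $G$ is an $F$-free graph of maximum degree $\Delta\ge\Delta_0$, then
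\[
\chi_{2,\calF}(G)\le C\left(\frac{\Delta^m}{\log\Delta}\right)^{\frac{1}{m-1}}.
\]
\end{theorem}

The argument in~\cite{LYS} is the only proof we know of. It takes the logarithmic factor from the forbidden-submatching theorem of Delcourt and Postle~\cite{DP}. That theorem in turn rests on a new form of Talagrand's inequality, a nibble with a finishing step, and a sparsification involving many concentration estimates.

We prove \textbf{Theorem~\ref{thm:main}} without these tools, and with $C$ depending on $m$ alone. We deduce it from the following statement, which we also prove in full.

\begin{theorem}\label{thm:patterns}
For every integer $r\ge3$ and every $\theta\in(0,1)$ there are $\varepsilon>0$ and $q_0$ with the following property. Let $\calC$ and $\calD$ be families of patterns with $q\ge q_0$ colors, whose members have sizes in $[3,r]$ and $[2,r]$, respectively. Suppose that
\[
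d_{\calC}(x)\le\varepsilon\log q,\qquad
d_{\calC}(S)\le q^{-\theta},\qquad
d_{\calD}(x)\le q^{-\theta}
\]
for all assignments $x$ and all patterns $S$ with $|S|\ge2$. Then some $q$-coloring avoids $\calC\cup\calD$.
\end{theorem}

For $\calD=\emptyset$ this is a special case of the theorem of Delcourt and Postle, so our contribution is the proof. The whole argument has three steps.

\emph{Counting.} We forbid monochromatic \emph{special sets}, which are sets with many common neighbors. These come from~\cite{Chu} and extend the special pairs of Alon, McDiarmid, and Reed~\cite{AMR}. Our choice of forbidden patterns and our count of their embeddings follow~\cite{LYS}. Since \textbf{Theorem~\ref{thm:patterns}} puts no codegree condition on $\calD$, we only need the number of special sets through one vertex. A second-moment count gives this number. It replaces both the inductive edge bound and the codegree estimates for special sets in~\cite{LYS}.

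\emph{Sparsifying.} We pass to short lists of colors on which $\calD$ disappears and $\calC$ becomes uncrowded. Removing short cycles by random sampling is a known idea~\cite{DLR,AKS,FM,DP}. Here it takes one application of the Local Lemma and no concentration inequality. Degrees are controlled by counting disjoint occurrences, as in Erd\H{o}s and Tetali~\cite{ET}.

\emph{Coloring.} The uncrowded case is \textbf{Lemma~\ref{lem:uncrowded}}. Yu and Zhang~\cite{YZ} prove a quantitatively much stronger result by a nibble that follows the list sizes and the degrees for all edge sizes. We instead use weights and entropy, as do Johansson~\cite{Joh} and Frieze and Mubayi~\cite{FM}, and we visit each vertex once, as in the fractional coloring algorithms of~\cite{MS,Dha,DLMVY}. In particular, inequality~\eqref{eq:submartingale} is a parallel version of the entropy--energy estimate of Basu et al.~\cite[Lemma~3.3]{BDL}. We add two devices. Truncating the potential at zero makes Hoeffding's inequality applicable, and drawing several colors at each vertex removes the need for a finishing step.

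\textbf{Section~\ref{s:auxiliary}} states the two tools, counts the special sets, and treats uncrowded families. \textbf{Section~\ref{s:upper}} proves \textbf{Theorems~\ref{thm:main} and~\ref{thm:patterns}}, and \textbf{Section~\ref{s:further}} comments on the scope of the method.

\section{Auxiliary Lemmas}\label{s:auxiliary}

We quote two standard results.

\begin{lemma}[{Local Lemma, see \cite[Section~5.1]{AlSp}}]\label{lem:LLL}
Consider finitely many events, each determined by a subset of a finite collection of independent random variables. Write $A\sim B$ if $A\ne B$ and their subsets intersect. With positive probability no event occurs, provided that one of the following holds:
\begin{enumerate}
\item[(i)] each event $A$ has probability at most $\rho$ and satisfies $A\sim B$ for at most $D$ events $B$, where $\mathrm e\rho(D+1)\le1$;
\item[(ii)] there are $\xi_A\in[0,1)$ such that $\mathbb P(A)\le\xi_A\prod_{B\sim A}(1-\xi_B)$ for every $A$.
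\end{enumerate}
\end{lemma}

\begin{lemma}[{Hoeffding \cite{Hoe}}]\label{lem:hoeffding}
If $X$ is a sum of $n$ independent random variables with values in $[0,b]$, and $\tau>0$, then
$\mathbb P(X\le\E X-\tau)\le\exp(-\frac{2\tau^2}{nb^2})$.
\end{lemma}

For $m\ge3$, the next lemma is our only use of the excluded graph.

\begin{lemma}\label{lem:special}
Let $m\ge3$, let $F$ be a connected bipartite graph on $h$ vertices with $k(F)\le m-2$, and let $G$ be $F$-free with maximum degree $\Delta\ge1$. Put $t=\Delta^{\frac1{m-1}}$ and $\eta=\frac{1}{3(m-2)}$. For $2\le j\le m-1$, call a $j$-element set $U\subseteq V(G)$ \emph{special} if $|N(U)|>t^{m-j-\eta}$. Then each vertex lies in $O(t^{m(j-1)-\eta})$ special sets of size $j$, where the implicit constant depends only on $m$ and $h$.
\end{lemma}

\begin{proof}
Put $k=m-2$, and name the classes of $F$ so that $F-I$ is a forest for some $I\subseteq Y_F$ with $|I|\le k$.

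We claim that if $U,B\subseteq V(G)$ are disjoint, $|U|=k$, and $|B|\le\Delta$, then $N(U)\times B$ contains at most $2h\Delta$ adjacent pairs. View these pairs as the edges of a bipartite graph on disjoint copies of $N(U)$ and $B$. This graph has at most $2\Delta$ vertices. If the claim fails, then repeatedly deleting vertices of degree at most $h$ leaves a subgraph of minimum degree greater than $h$. Embed the forest $F-I$ greedily in this subgraph, with $X_F$ going to $N(U)$. Each step offers more than $h$ vertices of $G$, so the images can be kept distinct in $G$. Mapping $I$ injectively into $U$ now gives a copy of $F$, a contradiction.

Fix a vertex $v$, and put $c(z,z')=|N(z)\cap N(z')|$ for $z,z'\in N(v)$, possibly equal. We show that
\begin{equation}\label{eq:moment}
\sum_{z,z'\in N(v)}c(z,z')^k=O(\Delta^{k+1}).
\end{equation}
The sum counts tuples $(z,z',u_1,\ldots,u_k)$ in which $z$ and $z'$ are adjacent to all of $v,u_1,\ldots,u_k$. There are $O(\Delta^2\cdot\Delta^{k-1})$ tuples with a repetition among $v,u_1,\ldots,u_k$. For the others, choose $z,u_1,\ldots,u_{k-1}$ in at most $\Delta^k$ ways. The claim, with $U=\{v,u_1,\ldots,u_{k-1}\}$ and $B=N(z)\setminus U$, leaves at most $2h\Delta$ choices for $(z',u_k)$. This proves~\eqref{eq:moment}.

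The sum in~\eqref{eq:moment} has at most $\Delta^2$ terms, $j-1\le k$, and $\Delta=t^{k+1}$. Double counting and H\"older's inequality therefore give
\[
\sum_{U\ni v,\ |U|=j}|N(U)|^2
\le\sum_{z,z'\in N(v)}c(z,z')^{j-1}
=O\bigl(\Delta^{2+\frac{(k-1)(j-1)}{k}}\bigr)
=O\bigl(t^{2(m-1)+(j-1)(k-3\eta)}\bigr).
\]
Each special set contributes more than $t^{2(m-j-\eta)}$ to the left side. Hence the number of them is $O(t^{(j-1)(m-3\eta)+2\eta})=O(t^{m(j-1)-\eta})$.
\end{proof}

The following lemma supplies the logarithmic factor.

\begin{lemma}\label{lem:uncrowded}
For every integer $r\ge3$ there is $\gamma>0$ such that the following holds for all sufficiently large $s$. If $\calC$ is an uncrowded family of patterns with $s$ colors and sizes in $[3,r]$, and $d_{\calC}(x)\le\gamma\log s$ for every assignment $x$, then some $s$-coloring avoids $\calC$.
\end{lemma}

\begin{proof}
Put $K=45r$ and
\[
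\gamma=\frac{1}{5(r+2)(2K)^r},\qquad
T=\lceil s^{1/8}\rceil,\qquad
p=\frac{2K}{s},\qquad
b=s^{-3/4},\qquad
\Lambda=\log\frac bp.
\]
Then $\Lambda=(\frac14+o(1))\log s$. Averaging the hypothesis over the assignments at a vertex $v$ gives
\begin{equation}\label{eq:load}
\sum_{e\in\calC:\ v\in V(e)}s^{-|e|}\le\gamma\log s.
\end{equation}

\emph{The rounds.} We split $V$ by the local-optimum argument of Lov\'asz~\cite{Lov}. Give each pair of distinct vertices $u,v$ the cost $\sum s^{-|e|}$, summed over $e\in\calC$ with $u,v\in V(e)$. Choose a partition $V_1,\ldots,V_T$ of $V$, with empty classes allowed, that minimizes the total cost of the pairs inside classes. Moving $v$ cannot lower this total. So by~\eqref{eq:load}, the pairs joining $v$ to its own class cost at most $r\gamma(\log s)/T$ in all.

In each $e\in\calC$, choose an assignment $x$ whose vertex is in the last class met by $V(e)$, and call $f=e\setminus\{x\}$ a \emph{tail of $x$}. Since $\calC$ is uncrowded and $|f|\ge2$, the tail determines $e$. Put $\lambda_f=T$ if $V(f)$ also meets that last class, and $\lambda_f=2$ otherwise. For every vertex $v$,
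\begin{equation}\label{eq:initial}
\sum_{x\text{ at }v}\ \sum_{f\text{ tail of }x}\lambda_f\,p^{|f|+1}
\le(2K)^r(2+r)\gamma\log s\le\Lambda.
\end{equation}

In round $i=1,\ldots,T$, each vertex of $V_i$ will draw $K$ of its assignments, with repetition allowed. An assignment is \emph{blocked} once all elements of one of its tails have been drawn. For assignments at vertices of $V_i$, this is settled by the end of round $i$. It suffices that every vertex draws an assignment that stays unblocked, because choosing one such assignment at each vertex gives a coloring that avoids $\calC$.

\emph{The invariant.} At the start of round $i$, call the vertices of $V_i\cup\cdots\cup V_T$ and their assignments \emph{open}. A tail is \emph{pending} if it contains an open assignment. We maintain weights $w(x)$ subject to two rules.
\begin{itemize}
\item If $x$ is not open, then $w(x)=1$ if $x$ was drawn, and $w(x)=0$ otherwise.
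\item If $x$ is open, then either $w(x)=0$, or $w(x)\ge p$ and $x$ is not blocked.
\end{itemize}
Write $w(f)=\prod_{y\in f}w(y)$. For open $x$, define
\[
R(x)=\sum_{f\text{ pending tail of }x}\lambda_f\,w(f),
\qquad
\Phi(x)=w(x)\max\Bigl\{0,\ \log\frac{b}{w(x)}-R(x)\Bigr\},
\]
with $\Phi(x)=0$ if $w(x)=0$. The logarithm measures how far $w(x)$ can grow before it reaches $b$, and $R(x)$ is the part of this room reserved for the pending tails. Note that $0\le\Phi(x)\le b$ and $\Phi(x)\le\Lambda w(x)$. The invariant is that, at the start of round $i$,
\begin{equation}\label{eq:invariant}
\sum_{x\text{ at }v}\Phi(x)\ge K\Lambda+1-\frac iT
\qquad\text{for every open vertex }v.
\end{equation}
Initially all weights equal $p$. By~\eqref{eq:initial} the sum is at least $2K\Lambda-\Lambda$, so \eqref{eq:invariant} holds for $i=1$.

\emph{One round.} Begin round $i$ by setting $w(x)=0$ for every open $x$ with $\Phi(x)=0$. No value of $R$ increases, so no value of $\Phi$ decreases. Now every open $x$ of positive weight has $\Phi(x)>0$, and hence
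\begin{equation}\label{eq:caps}
w(x)<b\qquad\text{and}\qquad R(x)<\Lambda.
\end{equation}
Each $v\in V_i$ makes its $K$ draws with probabilities proportional to the weights at $v$, and all draws are independent. By~\eqref{eq:invariant}, the weights at $v$ sum to at least $K$. Thus a single draw gives $y$ with probability at most $w(y)/K$.

Primes will denote values after the round. At vertices of $V_1\cup\cdots\cup V_i$, the first rule defines $w'(y)$, and $\E w'(y)\le w(y)$. Call a pending tail $f$ \emph{due} if $V(f)\subseteq V_1\cup\cdots\cup V_i$. For such a tail, $w'(f)$ is the indicator that all of $f$ has been drawn, and $\E w'(f)\le w(f)\le b\le\frac12$. For $x$ at a vertex of a later class, put
\begin{equation}\label{eq:update}
w'(x)=w(x)\prod_{f\text{ due tail of }x}\frac{1-w'(f)}{1-\E w'(f)}.
\end{equation}
This vanishes if $x$ becomes blocked and is at least $w(x)$ otherwise, so the second rule is preserved.

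Every open vertex $v$ has the following property.
\begin{itemize}
\item[($*$)] The tails of the assignments at $v$ are pairwise disjoint. As $y$ ranges over their elements, the variables $w'(y)$ are mutually independent, and jointly independent of any draws at $v$.
\end{itemize}
Indeed, since $\calC$ is uncrowded, distinct paths of length at most $4$ from $v$ in the incidence graph have distinct ends. Suppose that $y$ is at $u$ and belongs to the tail coming from $e$. Then $w'(y)$ depends only on draws at $u$ and at the vertices of the tails of $y$. All these vertices are ends of paths of length $2$ or $4$ that begin with $v,e,u$. This proves~($*$).

By ($*$) and~\eqref{eq:update}, $\E w'(x)=w(x)$ in the later classes. Using ($*$) again, $\E w'(f)\le w(f)$ for every pending tail $f$. We now define one bad event for each open vertex.

\emph{A vertex $v$ in a later class.} The bad event is that \eqref{eq:invariant} fails at $v$ for round $i+1$. Let $x$ be an assignment at $v$ with $w(x)>0$. Since $-\log(1-a)\le2a$ for $a\in[0,\frac12]$ and $\lambda_f\ge2$, \eqref{eq:update} gives
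\[
\Phi'(x)\ge w'(x)\Bigl(\log\frac b{w(x)}-\sum_{f\text{ due}}\lambda_f\,w(f)-\sum_{f\text{ not due}}\lambda_f\,w'(f)\Bigr),
\]
where $f$ runs over the pending tails of $x$. By ($*$), the two factors on the right are independent. Taking expectations yields
\begin{equation}\label{eq:submartingale}
\E\Phi'(x)\ge w(x)\Bigl(\log\frac b{w(x)}-R(x)\Bigr)=\Phi(x).
\end{equation}
If $w(x)=0$, then $\Phi'(x)=\Phi(x)=0$. The $s$ variables $\Phi'(x)$ at $v$ lie in $[0,b]$ and are independent by ($*$). By \textbf{Lemma~\ref{lem:hoeffding}} with $\tau=1/T$, the bad event has probability at most
\[
\exp\Bigl(-\frac{2}{T^2sb^2}\Bigr)\le\exp(-s^{1/4})\le s^{-5r}.
\]

\emph{A vertex $v\in V_i$.} The bad event is that all $K$ draws at $v$ become blocked. Let $x$ be an assignment at $v$ with $w(x)>0$. It is not yet blocked. Each of its pending tails has a vertex in $V_i$, and so has $\lambda_f=T$. By~\eqref{eq:caps}, $x$ becomes blocked with probability at most $R(x)/T\le\Lambda/T$. By ($*$), these events are independent for different $x$ and independent of the draws at $v$.

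Reveal the draws at $v$ one by one, together with whether each is blocked. Whatever has been revealed, the next draw repeats an earlier one with probability at most $K\cdot b/K=b$. If it does not, it is blocked with probability at most $\Lambda/T$. So the bad event has probability at most
\[
(b+\Lambda/T)^K\le s^{-K/9}=s^{-5r}.
\]

In both cases, the bad event at $v$ depends only on draws within distance $4$ of $v$ in the incidence graph. By~\eqref{eq:load}, each vertex belongs to at most $s^r\log s$ patterns. Hence each bad event shares draws with $O((s^r\log s)^4)=o(s^{5r})$ others. By \textbf{Lemma~\ref{lem:LLL}}(i), some outcome of the round avoids all bad events. Fixing such an outcome in each round in turn completes the proof.
\end{proof}

\section{Upper Bounds}\label{s:upper}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $h=|V(F)|$, and suppose first that $m=2$. Then $F$ is a tree, so no subgraph of $G$ has minimum degree at least $h$. Order $V(G)$ so that each vertex has fewer than $h$ earlier neighbors. If $vzu$ is a path and $u$ precedes $v$, then $z$ precedes $v$ or $u$ precedes $z$. Thus fewer than $h+2h\Delta$ earlier vertices are within distance two of $v$. A greedy coloring with $3h\Delta$ colors can therefore give distinct colors to any two vertices at distance at most two. Such a coloring is $(2,\calF)$-avoiding, and $3h\Delta\le\Delta^2/\log\Delta$ for large $\Delta$.

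Now let $m\ge3$. We apply \textbf{Theorem~\ref{thm:patterns}}, which is proved in the next subsection. Take $t$, $\eta$, and the special sets from \textbf{Lemma~\ref{lem:special}}, and call a set \emph{ordinary} if it has no special subset. For a constant $A=A(m)$ chosen below, put
\[
q=\Bigl\lceil A\Bigl(\frac{\Delta^m}{\log\Delta}\Bigr)^{\frac1{m-1}}\Bigr\rceil=t^{m-o(1)},
\qquad
M=\frac{\Delta^m}{q^{m-1}}\le A^{1-m}\log\Delta.
\]
Let $\calD$ consist of the monochromatic patterns on edges of $G$ and on special sets. Let $\calC$ consist of
\begin{enumerate}
\item the monochromatic patterns on ordinary $m$-element sets that have a common neighbor;
\item the patterns on $V(J)$ that are constant on each class of $J$, for every connected bipartite subgraph $J\subseteq G$ that has exactly $m$ edges, is not a star, and has two ordinary classes.
\end{enumerate}
The members of $\calC$ have sizes in $[3,m+1]$.

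A coloring that avoids $\calD$ is proper, and all its monochromatic sets are ordinary. Suppose that it has a two-colored copy of a member of $\calF$. This copy contains a connected subgraph $J$ with exactly $m$ edges, and each class of $J$ is monochromatic. If $J$ is a star, its leaves carry a pattern of type~1. Otherwise $J$ carries a pattern of type~2. So every coloring that avoids $\calC\cup\calD$ is $(2,\calF)$-avoiding.

It remains to estimate degrees. By \textbf{Lemma~\ref{lem:special}},
\[
d_{\calD}(x)\le\frac\Delta q+\sum_{j=2}^{m-1}\frac{O(t^{m(j-1)-\eta})}{q^{j-1}}\le t^{-\eta+o(1)}.
\]
To bound $d_{\calC}(S)$, put $U=V(S)$ and $\ell=|S|\ge1$.

Type~1 contributes only if $U$ is ordinary and $\ell\le m-1$. Choosing a common neighbor and then the other $m-\ell$ vertices bounds the contribution by $|N(U)|(\Delta/q)^{m-\ell}$. This is at most $M$ if $\ell=1$, and at most $t^{-\eta+o(1)}$ if $\ell\ge2$.

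For type~2, fix the isomorphism type of $J$ and the positions in it of the vertices of $U$. The number of ways to do so is bounded in terms of $m$. Order the remaining $a\ge1$ vertices of $J$ so that the $i$th has $b_i\ge1$ neighbors in $J$ among $U$ and its predecessors. These neighbors lie in one class, so they form an ordinary set. Also $b_i\le m-1$, because $J$ is not a star. Hence the $i$th vertex can be placed in at most $\Delta=t^{m-b_i}$ ways if $b_i=1$, and in at most $t^{m-b_i-\eta}$ ways if $b_i\ge2$.

If $U$ meets both classes of $J$, then $S$ determines both colors, and the contribution is at most $(\Delta/q)^a\le t^{-1+o(1)}$. Otherwise the second color has $q$ choices, and $\sum_ib_i=m$ because $U$ spans no edge of $J$. If some $b_i\ge2$, the contribution is at most
\[
q\,t^{-\eta}\prod_{i=1}^a\frac{t^{m-b_i}}{q}=t^{-\eta+o(1)}.
\]
If all $b_i=1$, then $a=m$, which forces $\ell=1$ since $|V(J)|\le m+1$. The contribution is then at most $q(\Delta/q)^m=M$.

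Altogether, there is $C'=C'(m)$, independent of $A$, such that
\[
d_{\calC}(x)\le C'M+o(1),
\qquad
d_{\calC}(S)\le t^{-\eta+o(1)}\quad\text{for }|S|\ge2.
\]
Let $\varepsilon$ be given by \textbf{Theorem~\ref{thm:patterns}} for $r=m+1$ and $\theta=\frac{\eta}{2m}$, and choose $A$ with $C'A^{1-m}\le\varepsilon/2$. For large $\Delta$ we have $q\ge\Delta$ and $q^{-\theta}=t^{-\eta/2+o(1)}$, so all three degree conditions hold. Thus $\chi_{2,\calF}(G)\le q$, and we may take $C=2A$. \qed

\subsection{Proof of Theorem~\ref{thm:patterns}}

Keeping only the inclusion-minimal members of $\calC$, we may assume that none contains another. Take $\gamma$ from \textbf{Lemma~\ref{lem:uncrowded}}, and put
\[
s=\lceil q^{\frac{\theta}{5r}}\rceil,\qquad
\varepsilon=\frac{\gamma\theta}{5r^22^{r+2}},\qquad
L=\varepsilon\log q.
\]
Asymptotic notation refers to $q\to\infty$ with $r$ and $\theta$ fixed.

Call the elements of $W=V\times[s]$ \emph{slots}. A $q$-coloring $\psi$ of $W$ gives each $v\in V$ the list $\psi(v,1),\ldots,\psi(v,s)$. A \emph{lift} of a pattern on $V$ is a pattern on $W$ obtained by replacing each of its vertices $v$ with one slot $(v,i)$ and keeping the colors. Lifts of members of $\calC$ and $\calD$ are \emph{$\calC$-lifts} and \emph{$\calD$-lifts}. For a pattern $B$ on $W$, let $\pi(B)\subseteq V$ be the set of vertices having a slot used by $B$.

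We forbid three kinds of patterns on $W$:
\begin{enumerate}
\item[(a)] the $\calD$-lifts;
\item[(b)] patterns $e_1\cup\cdots\cup e_j$ with $2\le j\le4$, where the $e_i$ are $\calC$-lifts, none is contained in the union of the others, and there are distinct vertices $v_1,\ldots,v_j$ with $v_i\in\pi(e_i)\cap\pi(e_{i+1})$, indices modulo $j$;
\item[(c)] for $3\le j\le r$, patterns that are unions of $n_j=\lceil2^{r+2}s^{j-1}L\rceil$ $\calC$-lifts of size $j$ which share one assignment and are otherwise disjoint.
\end{enumerate}

\emph{It suffices to avoid these patterns.} Suppose that $\psi$ avoids them. The slots used by a $\calC$-lift form a subset of $V\times[s]$, which is a pattern on $V$ with $s$ colors. Let $\calC_\psi$ be the family of patterns obtained in this way from the $\calC$-lifts contained in $\psi$.

We claim that $\calC_\psi$ is uncrowded. Otherwise, take a shortest cycle in its incidence graph, of length $2j\le8$, and let $e_1,\ldots,e_j$ be the corresponding lifts. If $j=2$, neither lift contains the other, by our assumption on $\calC$. If $j\ge3$, then each $\pi(e_i)$ shares only two vertices with the others, since the cycle is shortest, whereas $|e_i|\ge3$. In both cases $\psi$ contains a pattern of kind~(b), a contradiction.

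In particular, the $\calC$-lifts in $\psi$ that use a given slot are otherwise disjoint. By~(c), fewer than $n_j$ of them have size $j$. So, with degrees now taken for $s$ colors,
\[
d_{\calC_\psi}(x)\le\sum_{j=3}^r(n_j-1)s^{1-j}\le r2^{r+2}L\le\gamma\log s.
\]
\textbf{Lemma~\ref{lem:uncrowded}} gives a coloring $\sigma:V\to[s]$ that avoids $\calC_\psi$. Then $v\mapsto\psi(v,\sigma(v))$ avoids $\calC$, and by~(a) it also avoids $\calD$.

\emph{These patterns can be avoided.} Choose $\psi$ uniformly at random. We will show that every slot $z$ satisfies
\begin{equation}\label{eq:slot}
\sum_{B\text{ forbidden, using }z}(2/q)^{|B|}\le\frac12.
\end{equation}
Given this, apply \textbf{Lemma~\ref{lem:LLL}}(ii) to the events $B\subseteq\psi$, with $\xi_B=(2/q)^{|B|}$. By~\eqref{eq:slot}, the product of $1-\xi_{B'}$ over the forbidden patterns $B'$ using any one slot is at least $\frac12$. Hence $\xi_B\prod_{B'\sim B}(1-\xi_{B'})\ge q^{-|B|}=\mathbb P(B\subseteq\psi)$, and the required $\psi$ exists.

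To prove~\eqref{eq:slot}, let $S$ be a lift of a pattern $S_0$. Each further vertex has $s$ slots, so the $\calC$-lifts $e\supsetneq S$ of size at most $j$ satisfy
\begin{equation}\label{eq:lift}
\sum_e q^{-|e\setminus S|}\le s^{j-|S|}d_{\calC}(S_0).
\end{equation}
Averaging over the $q$ colors of $z$, the $\calC$-lifts of size at most $j$ that use $z$ satisfy $\sum_eq^{-|e|}\le s^{j-1}L$. The same reasoning for $\calD$ shows that kind~(a) contributes at most $2^rs^rq^{-\theta}=o(1)$ to~\eqref{eq:slot}.

For kind~(b), rotate the indices so that $e_1$ uses $z$, and choose $e_1,\ldots,e_j$ in order. At step $i$ we sum $q^{-|e_i\setminus P|}$ over the choices of $e_i$, where $P=e_1\cup\cdots\cup e_{i-1}$. The first step gives at most $s^rL$.

For $i\ge2$, put $a=1$ if $i<j$ and $a=2$ if $i=j$. Then $|\pi(e_i)\cap\pi(P)|\ge a$, $e_i\nsubseteq P$, and $|e_i|\ge3$. Enlarging $e_i\cap P$ to size $a$ if it is smaller, we obtain a pattern $S$ with
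\[
e_i\cap P\subseteq S\subsetneq e_i,\qquad |S|\ge a,\qquad \pi(S)\subseteq\pi(P).
\]
There are $O(1)$ choices for $\pi(S)$ and then $s^{|S|}$ choices for the slots of $S$. A slot used by $P$ must keep its color, so there are $q^{|S\setminus P|}$ choices for the colors. Since $|e_i\setminus P|=|S\setminus P|+|e_i\setminus S|$, \eqref{eq:lift} shows that step $i$ gives $O(s^rL)$ if $i<j$, and $O(s^rq^{-\theta})$ if $i=j$. As $2^{|B|}\le2^{4r}$, kind~(b) contributes $O(s^{4r}L^3q^{-\theta})=o(1)$.

For kind~(c), fix $j$ and write $n=n_j$ and $\mu=s^{j-1}L$. Choose a lift that uses $z$, then the shared assignment in it, and then the unordered set of the other $n-1$ lifts. By~\eqref{eq:lift}, the contribution is at most
\[
2^{rn}\cdot\mu\cdot r\cdot\frac{\mu^{n-1}}{(n-1)!}
=rn\,\frac{(2^r\mu)^n}{n!}
\le rn\Bigl(\frac{\mathrm e}{4}\Bigr)^n=o(1).
\]
Thus \eqref{eq:slot} holds for large $q$. \qed

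\section{Further Work}\label{s:further}

For $m\ge3$, we used $F$-freeness only to obtain~\eqref{eq:moment}. The bound of \textbf{Theorem~\ref{thm:main}} therefore holds for every class of graphs in which \eqref{eq:moment}, with $k=m-2$, holds uniformly over all vertices. It would be interesting to know which other exclusions force an estimate of this kind, since that bears on Chuet's question~\cite{Chu}.

Lu, Ying, and Song~\cite{LYS} also prove lower bounds and a separate theorem on B-colorings, which we have not treated. The constraints of a B-coloring are patterns of size two whose degrees need not be small, so \textbf{Theorem~\ref{thm:patterns}} does not give their bounds as it stands. We leave open whether those bounds have an equally short proof.

\end{document}
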